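\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\TT{{\mathbb T}}
\def\mcC{{\mathcal C}}
\def\mcG{{\mathcal G}}
\def\mcL{{\mathcal L}}
\def\mcO{{\mathcal O}}
\def\mcW{{\mathcal W}}
\def\mcX{{\mathcal X}}
\def\mcY{{\mathcal Y}}
\def\dMan{{\bf dMan}}
\def\Aff{{\bf Aff}}
\def\sC{s{\bf C}}
\def\bi{{\bf i}}
\def\U{{\bf U}}
\def\pt{\mathrm{pt}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

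\begin{document}

\title{Derived manifolds of finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what each derivative contributes to derived intersection theory. For every finite $r$ we compute the functions on the derived zero set of an arbitrary $C^r$ map. They form a Koszul complex of length at most $r$ that loses one derivative in each degree. It follows that derived $C^r$-manifolds form an $(r+1)$-category and not an $r$-category. Spivak's category of derived smooth manifolds embeds fully faithfully in the inverse limit of this tower.

For $r\geq1$, derived cobordism agrees with classical cobordism and the cup product formula holds without transversality. For $r=1$ the theory is an explicit $2$-category of Kuranishi charts. For $r=0$ it collapses to topological spaces, as conjectured by Macpherson. For topological, piecewise linear and Lipschitz manifolds, no higher category at all has the cup product formula.
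\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ and $B$ be compact submanifolds of a smooth manifold $M$. Spivak \cite{Spi} built a higher category in which the fiber product $A\cap B:=A\times_MB$ always exists and has a fundamental class in cobordism, with
$$[A]\smile[B]=[A\cap B]$$
whether or not $A$ and $B$ are transverse. His construction is infinite in two ways. First, its mapping spaces have homotopy in arbitrarily high degrees. Second, it needs infinitely many derivatives, because it rests on Hadamard's lemma: a smooth function vanishing on a hyperplane is a smooth multiple of the equation of that hyperplane. Spivak points out that this is what fails for topological and piecewise linear manifolds \cite[Remark 8.2]{Spi}. It fails in class $C^r$ as well, since the division costs a derivative.

We show that these two infinities are the same one. Each derivative is responsible for exactly one degree of homotopy, and the first derivative already produces the fundamental class.

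The simplest case shows the mechanism. Intersect the origin of $\RR$ with itself. If the result were a point, the formula would read $[\pt]\smile[\pt]=[\pt]$, whereas the left side is zero. So the derived intersection has to carry something more, and what it carries is a loop in its space of functions. Such a loop is given by a function $g$ on $\RR$ with $g(0)=0$. It is null-homotopic when $g(y)=G(y,y)$ for some function $G$ on $\RR^2$ that vanishes on both axes. If $G$ must be $C^1$, the obstruction to finding it is $g'(0)$. If $G$ may be piecewise linear, the median of $y_1$, $y_2$ and $0$ kills the loop $g(y)=y$, and the intersection becomes a point.

\begin{notation}
Categories are $\infty$-categories, or equivalently the fibrant simplicial categories of \cite{Spi}, and limits are homotopy limits. An {\em $n$-category} is one whose mapping spaces have no homotopy in degrees $\geq n$. Manifolds are Hausdorff and second countable, and have no boundary unless we say so.

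For $f\colon\mcX\to\RR^k$ we write $\mcX_{f=0}$ for the fiber product with the origin. If $s$ is a section of a vector bundle $E\to O$, then $O_{s=0}$ is the fiber product of $s$ with the zero section.

We write $\Omega(T)$ for the unoriented cobordism group of closed manifolds mapping to a manifold $T$, with the intersection product $\smile$. For $r\geq1$ it does not matter whether these manifolds are smooth or $C^r$, by Whitney's smoothing theorem \cite[Chapter 2]{Hir}.
\end{notation}

\subsection{Results}

We first recall the goal, following \cite[Definitions 1.3 and 1.7]{Spi}.

\begin{definition}\label{def:cup}
Let ${\bf M}$ be a category of manifolds, such as the $C^r$, piecewise linear or locally Lipschitz ones. A category $\mcC$ {\em has the general cup product formula} for ${\bf M}$ if the following conditions hold.
\begin{enumerate}
\item\label{cond:geo} {\bf Geometric.} There is a fully faithful functor $\bi\colon{\bf M}\to\mcC$ preserving the point and transverse fiber products, in particular products. The underlying space of a manifold extends to a functor $\U$ from $\mcC$ to Hausdorff spaces, which preserves fiber products over manifolds.
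\item {\bf Intersections.} The fiber product $A\cap B$ exists for all submanifolds $A,B$ of a manifold.
\item {\bf Derived cobordism.} For each manifold $T$ there is a ring $\Omega^{der}(T)$ in which every compact object over $T$ has a class, depending only on its equivalence type over $T$. The functor $\bi$ induces an injective ring homomorphism $\bi_*\colon\Omega(T)\to\Omega^{der}(T)$.
\item {\bf Cup product formula.} For compact submanifolds $A,B\subset M$ we have $[A]\smile[B]=[A\cap B]$ in $\Omega^{der}(M)$.
\end{enumerate}
\end{definition}

Spivak asks $\U$ to preserve every finite limit that happens to exist. We have kept the ones that enter the formula.

For $0\leq r\leq\infty$, let $\dMan^r$ be the category of {\em derived $C^r$-manifolds}. These are glued from homotopy zero sets of $C^r$ maps, formed with simplicial $C^r$-rings (Definition \ref{def:dman}). The case $r=\infty$ is Spivak's. Our first theorem takes the place of Hadamard's lemma.

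\begin{theorem}\label{main1}
Let $0\leq r<\infty$.
\begin{enumerate}
\item Let $U\subset\RR^n$ be open and let $f\colon U\to\RR^k$ be any $C^r$ map. For $0\leq l\leq r$, let $Q^l$ be the quotient of $C^l(U)$ by the functions $b$ satisfying
$$|D^pb|=o(|f|^{\,l-p})\qquad(0\leq p\leq l)$$
at every point of $f^{-1}(0)$. Then the space of functions on $U_{f=0}$ is modeled by a Koszul complex
$$0\to\Lambda^r\RR^k\otimes Q^0\to\cdots\to\Lambda^2\RR^k\otimes Q^{r-2}\to\RR^k\otimes Q^{r-1}\to Q^r\to0,$$
whose differential extends contraction with $f$.
\item The category $\dMan^r$ is an $(r+1)$-category. For $r\geq1$ it is not an $r$-category.
\item The functor from $\dMan^\infty$ to the limit of the tower
$$\cdots\to\dMan^2\to\dMan^1\to\dMan^0$$
is fully faithful.
\end{enumerate}
\end{theorem}

The second theorem locates the fundamental class in this tower.

\begin{theorem}\label{main2}
\begin{enumerate}
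\item For $1\leq r<\infty$, the category $\dMan^r$ has the general cup product formula for $C^r$-manifolds, and $\bi_*\colon\Omega(T)\to\Omega^{der}(T)$ is an isomorphism.
\item No category has the general cup product formula for topological, piecewise linear, or locally Lipschitz manifolds.
\end{enumerate}
\end{theorem}

Continuity of the derivative matters. For everywhere differentiable maps, the zero sets of $x^2$ and $x^3$ are forced to be equivalent, although their intersection numbers are $0$ and $1$ (Proposition \ref{differentiable}).

The two lowest stages of the tower can be written down completely. The category $\dMan^0$ is a full subcategory of topological spaces (Theorem \ref{C0}). This is the description conjectured by Macpherson \cite[Conjecture 2.7]{Mac}. In $\dMan^1$, a morphism between zero sets is a $C^1$ map together with a continuous matrix relating the equations (Theorem \ref{C1}). An ordinary category cannot have the cup product formula \cite[Proposition 1.10]{Spi}, so $\dMan^1$ has the least possible categorical level.

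The finiteness in Theorem \ref{main1} persists for arbitrary finite limits of Euclidean spaces, where the answer is governed by a product.

\begin{theorem}\label{main3}
Let $r<\infty$. If a simplicial $C^r$-ring $A$ is built from finitely many cells of dimension at most $a$, then $\pi_jA=0$ for $j>ar$. This bound is attained for all $a,r\geq1$.
\end{theorem}

\subsection{Structure of the paper}

We work from the top down. Section \ref{axioms} lists axioms, and Section \ref{results} deduces the cup product formula from them and proves Theorem \ref{main2}(2). Section \ref{layout} outlines the construction of $\dMan^r$, which is carried out in Sections \ref{rings} and \ref{dman}. Theorems \ref{main1} and \ref{main3} are proved in Section \ref{sheaves}. These three sections depend on one acyclicity theorem, whose self-contained proof is in Section \ref{proofs}. Section \ref{verify} checks the axioms, and Section \ref{similar} discusses earlier work.

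\section{The axioms}\label{axioms}

The following list is adapted from \cite[Definition 2.1]{Spi}. We write $M$ for $\bi(M)$, and we apply topological adjectives to an object by applying them to its underlying space.

\begin{definition}\label{def:good}
Let $1\leq r<\infty$. A category $\mcC$ is {\em good for intersection theory in class $C^r$} if it satisfies the following axioms.
\begin{enumerate}
\item\label{ax:geo} {\bf Geometric.} Condition (\ref{cond:geo}) of Definition \ref{def:cup} holds for $C^r$-manifolds.
\item\label{ax:open} {\bf Open subobjects and unions.} Each open subset of $\U\mcX$ underlies a monomorphism to $\mcX$, through which a morphism factors exactly when its underlying map does. Empty objects are initial. Two objects can be glued along equivalent open subobjects whenever the glued space is Hausdorff. The result is a pushout that contains both as open subobjects.
\item\label{ax:fib} {\bf Fiber products.} Fiber products over manifolds exist.
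\item\label{ax:chart} {\bf Global charts.} Let $\mcX\to T$ be a morphism to a manifold and let $K\subset\U\mcX$ be compact. Some open subobject containing $K$ is equivalent over $T$ to $O_{s=0}$. Here $O\subset\RR^N$ is open and has a $C^r$ map to $T$, and $s$ is a $C^r$ section of a smooth vector bundle on $O$.
\item\label{ax:trans} {\bf Transversality is visible.} If such an $O_{s=0}$ is equivalent to a manifold, then $s$ is transverse to the zero section.
\end{enumerate}
\end{definition}

We show in Section \ref{verify} that $\dMan^r$ satisfies these axioms. Here are two sources of objects.

\begin{example}
\begin{description}
\item[The diagonal] The self-intersection of the diagonal of $U\subset\RR^n$ is the zero set of the zero map $U\to\RR^n$. By Theorem \ref{main1}, the $j$th homotopy group of its ring of functions consists of the $j$-forms on $U$ of class $C^{r-j}$ if $j\leq r$, and is zero if $j>r$. This is a Hochschild--Kostant--Rosenberg theorem with loss of derivatives.
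\item[Fredholm maps] Let $F$ be a $C^1$ Fredholm map from an open subset of a separable Banach space to a Banach space. For a finite-dimensional subspace $W$ of the target, the points of $F^{-1}(W)$ at which $F$ is transverse to $W$ form a $C^1$-manifold $M_W$. These are the usual finite-dimensional reductions \cite{ET}. If $W\subset W'$, then $(M_W)_{F=0}$ is an open subobject of $(M_{W'})_{F=0}$ by Axiom \ref{ax:geo}. The union over all $W$ makes $F^{-1}(0)$ an object of $\dMan^1$. If it is compact, it has a fundamental class, even when the index is too large for the Sard--Smale theorem.
\end{description}
\end{example}

\section{Main results}\label{results}

\subsection{Derived cobordism}

Fix a category that is good for intersection theory in class $C^r$. The argument of this subsection is Spivak's \cite[Section 3]{Spi}. We include it to show that one derivative is enough.

\begin{definition}
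Let $\mcX_0$ and $\mcX_1$ be compact objects over a manifold $T$. A {\em derived cobordism} between them is an object $\mcW$ over $T\times\RR$ whose second coordinate $t$ is proper and which is collared at $0$ and $1$. That is, for $i=0,1$ and some $\epsilon>0$, the open subobject $\{|t-i|<\epsilon\}$ is equivalent over $T\times\RR$ to $\mcX_i\times(i-\epsilon,i+\epsilon)$.
\end{definition}

This relation is reflexive and symmetric. It is transitive because two cobordisms can be glued along a collar by Axiom \ref{ax:open}. Let $\Omega^{der}(T)$ be the set of classes, with sum given by disjoint union and product by fiber product over $T$. The product is well defined, since the fiber product of a derived cobordism with a compact object is a derived cobordism. A classical cobordism with infinite collars attached is a derived cobordism, so we have an additive map $\bi_*\colon\Omega(T)\to\Omega^{der}(T)$.

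\begin{theorem}\label{cobordism}
The map $\bi_*$ is an isomorphism of rings. In particular, a category that is good for intersection theory in class $C^r$ has the general cup product formula.
\end{theorem}

\begin{proof}
We first prove surjectivity. By Axiom \ref{ax:chart}, a compact object over $T$ has the form $O_{s=0}$. Choose an open set $V\supset s^{-1}(0)$ with compact closure in $O$, and a metric on the bundle. Choose a smooth section $s'$, transverse to zero, with $|s'-s|<|s|$ on $\partial V$. Let $\lambda\colon\RR\to[0,1]$ be smooth, equal to $0$ for $t\leq\frac13$ and to $1$ for $t\geq\frac23$. The section $s+\lambda(t)(s'-s)$ has no zeros over $\partial V\times\RR$, so its derived zero set in $V\times\RR$ is proper over $\RR$. It is a derived cobordism from $O_{s=0}$ to $V_{s'=0}$, which is a closed manifold by Axiom \ref{ax:geo}.

For injectivity, let $\mcW$ be a derived cobordism between closed manifolds $M_0$ and $M_1$. Apply Axiom \ref{ax:chart} to $\mcW\to T\times\RR$ and $K=t^{-1}[0,1]$. We obtain $O$, a section $s$, and an extension of $t$ to $O$, with $O_{(s,t-i)=0}\simeq M_i$ over $T$. By Axiom \ref{ax:trans}, the section $(s,t-i)$ is transverse to zero. By Axiom \ref{ax:geo}, its zero set is diffeomorphic to $M_i$ over $T$.

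Choose an open set $V\supset K$ with compact closure in $O$. Approximate $(s,t)$ in the $C^1$ topology on $\overline V$ by a smooth pair $(s',t')$, with $s'$ transverse to zero. If the approximation is close enough, the straight-line homotopy from $(s,t-i)$ to $(s',t'-i)$ stays transverse to zero on $\overline V$ and has no zeros on $\partial V$. So the zero set of $(s',t'-i)$ in $V$ is cobordant to $M_i$ over $T$. The set $\{s'=0,\ 0\leq t'\leq1\}$ also avoids $\partial V$. Its part in $V$ is therefore a compact smooth cobordism between these two zero sets.

Finally, any two classes can now be represented by transverse maps from closed manifolds. For these, the derived fiber product is the classical one by Axiom \ref{ax:geo}. Thus $\bi_*$ is multiplicative.
\end{proof}

\subsection{Manifolds with no derived intersection theory}

The next proposition says that a nontrivial self-intersection of a point forces a formal derivative to exist. Its proof is an Eckmann--Hilton argument, in the spirit of \cite{Tay}.

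\begin{proposition}\label{nogo}
Let $\TT$ be a category of continuous maps between Euclidean spaces that contains the affine maps and is closed under pairing. Suppose it contains $\max(x,0)$ or $x\log|x|$. Then for every product-preserving functor from $\TT$ to a category $\mcC$, we have $\RR^0\times_\RR\RR^0\simeq\RR^0$ in $\mcC$.
\end{proposition}

\begin{proof}
Fix $\mcY\in\mcC$ and $j\geq1$, and let $G=\pi_j(\Map(\mcY,\RR),0)$. It suffices to show that $G=0$.

Each $F\colon\RR\to\RR$ in $\TT$ with $F(0)=0$ induces an endomorphism $F'$ of $G$, and $(F_1\circ F_2)'=F_1'F_2'$. Addition induces a homomorphism $G\times G\to G$ that is the identity on each factor. Hence it is the group law, $G$ is abelian, and $(F_1+F_2)'=F_1'+F_2'$. In particular, the linear maps make $G$ a real vector space.

If $F=\max(x,0)$, the identities $F(x)-F(-x)=x$ and $F\circ F=F$ give $2F'=1$ and $(F')^2=F'$. If $F=x\log|x|$, the identity $F(2x)=2F(x)+(2\log2)x$ shows that $2\log2$ acts as zero. In either case $G=0$.
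\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
All three classes contain $\max(x,0)$. Take $A=B=\{0\}$ in $M=\RR$. By Proposition \ref{nogo}, the cup product formula gives $[\pt]\smile[\pt]=[\pt]$ in $\Omega^{der}(\RR)$. In $\Omega(\RR)$ the left side is zero and the right side is not. So $\bi_*$ cannot be an injective ring homomorphism.
\end{proof}

\section{Layout for the construction of $\dMan^r$}\label{layout}

In the smooth theory, Hadamard's lemma shows that a homotopy zero set of $C^\infty$-rings can be computed with the underlying commutative rings. Every later calculation then reduces to commutative algebra. That route is closed in class $C^r$, and we proceed as follows.
\begin{itemize}
\item We present a finite limit by a cosimplicial diagram of open subsets of Euclidean spaces. Its ring of functions is the resulting simplicial $C^r$-ring.
\item We show that the functions which decay fast enough toward the limit form an acyclic subcomplex. This comes from patching horn fillers with a scale-invariant partition of unity.
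\item Modulo these functions, only Taylor polynomials of degree at most $r$ remain. Their homotopy groups can be computed by algebra.
\end{itemize}

\section{$C^r$-rings}\label{rings}

Fix $0\leq r\leq\infty$. Let $\EE^r$ be the ordinary category of the spaces $\RR^n$ and the $C^r$ maps between them. A {\em $C^r$-ring} is a product-preserving functor from $\EE^r$ to sets. We identify it with its value on $\RR$. The free $C^r$-ring on $n$ generators is $C^r(\RR^n)$.

We use some standard facts that hold for any algebraic theory. Simplicial $C^r$-rings form a model category. Its weak equivalences are those of the underlying simplicial sets, and its generating cofibrations freely attach cells \cite[II.4]{Qui}. The associated $\infty$-category $\sC^r$ is that of product-preserving functors from $\EE^r$ to spaces \cite{Bad}, \cite[5.5.9.2]{Lur}. In it, limits and sifted colimits are computed on underlying spaces, and $C^r(\RR^{n+m})$ is the coproduct of $C^r(\RR^n)$ and $C^r(\RR^m)$ \cite[5.5.8.10]{Lur}.

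Let $\Aff^r$ be the opposite of $\sC^r$, and write $\mcO(\mcX)$ for the ring corresponding to $\mcX\in\Aff^r$. An open set $U\subset\RR^n$ gives an object with $\mcO(U)=C^r(U)$, and $\Map(\mcX,\RR^n)=\mcO(\mcX)^n$.

\begin{definition}\label{def:domain}
A {\em cosimplicial domain} $X^\bullet$ is a cosimplicial object whose terms are open subsets of Euclidean spaces and whose structure maps are $C^r$. Write $v_0,\dots,v_m\colon X^0\to X^m$ for the vertex maps and $c\colon X^m\to X^0$ for the total codegeneracy.

Let $Z\subset X^0$ be the equalizer of $d^0$ and $d^1$. The vertex maps agree on $Z$, so we regard $Z$ as a closed subset of every $X^m$, fixed by all structure maps. It is the zero set of the function
$$\tau(q)=|q-v_0cq|+|d^0cq-d^1cq|,\qquad q\in X^m.$$
For finite $r$, call $g\in C^r(X^m)$ {\em negligible} if, for each $\epsilon>0$, every point of $Z$ has a neighborhood on which
$$|D^lg|\leq\epsilon\,\tau^{\,r-l}\qquad(0\leq l\leq r).$$
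Here $\tau^0=1$. We write $J_m$ for the space of negligible functions.
\end{definition}

\begin{example}\label{cobar}
Let $f\colon U\to\RR^k$ be a $C^r$ map. Put $X^m(f)=U\times(\RR^k)^m$, with coordinates $(x,y_1,\dots,y_m)$. The coface $d^0$ inserts $f(x)$ before $y_1$, the coface $d^i$ repeats $y_i$ for $1\leq i\leq m$, and $d^{m+1}$ appends $0$. The codegeneracy $s^i$ omits $y_{i+1}$. Then $Z=f^{-1}(0)$ and $\tau=|y|+|f(x)|$. We write
$$B(f)=C^r(X^\bullet(f)).$$
When $U=\RR^n$, this is the bar construction for a homotopy pushout, so $\mcO(U_{f=0})=B(f)$.
\end{example}

The following theorem is proved in Section \ref{proofs}.

\begin{theorem}\label{acyclic}
Let $X^\bullet$ be a cosimplicial domain. Each of the following is a simplicial vector space all of whose homotopy groups vanish:
\begin{enumerate}
\item the $C^r$ functions that vanish near $Z$;
\item the negligible functions $J_\bullet$, if $r<\infty$;
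\item the everywhere differentiable functions that vanish on $Z$ together with their first derivatives, if $X^\bullet$ is smooth.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{locality}
Let $f\colon U\to\RR^k$ be a $C^r$ map with zero set $Z$.
\begin{enumerate}
\item If $V\subset U$ is an open neighborhood of $Z$, then $B(f)\to B(f|_V)$ is an equivalence.
\item The assignment $V\mapsto B(f|_V)$ is a sheaf of spaces on $U$.
\item Suppose that near each point of $Z$, the map $f$ is a projection in some $C^r$ coordinates. Then $B(f)\to C^r(Z)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both rings surject onto the ring of germs along $Z$. The kernels are acyclic by Theorem \ref{acyclic}(1).

(2) The face maps are linear over $C^r(V)$, so we have a chain complex of sheaves of $C^r_U$-modules. A partition of unity contracts the augmented \v Cech complex of any open cover, and the contraction commutes with the differential.

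(3) Taking global sections is exact on sheaves of $C^r_U$-modules, so we may work locally on $U$. Away from $Z$ the complex is acyclic by (1). Near a point of $Z$ we may assume, again by (1), that $f$ is the projection $V\times\RR^k\to\RR^k$. Then $X^m(f)=V\times(\RR^k)^{m+1}$. Omitting the first factor $\RR^k$ is an extra codegeneracy, which contracts $X^\bullet(f)$ to $V$.
\end{proof}

\begin{lemma}\label{open}
Let $U=\{\chi\neq0\}\subset\RR^n$, with $\chi$ smooth. Then $U\to\RR^n$ is a monomorphism in $\Aff^r$. A morphism $\mcX\to\RR^n$ factors through it exactly when $\chi$ becomes invertible in $\pi_0\mcO(\mcX)$. Consequently, products of open sets are products in $\Aff^r$, and $\mcO(U_{f=0})=B(f)$ for every $f\colon U\to\RR^k$.
\end{lemma}

\begin{proof}
By Lemma \ref{locality}(3), we have $U\simeq\RR^{n+1}_{t\chi(x)-1=0}$. So the space of factorizations of $x\in\mcO(\mcX)^n$ is the fiber over $1$ of multiplication by $\chi(x)$ on $\mcO(\mcX)$. This fiber is contractible if $\chi(x)$ is invertible in $\pi_0$, and is empty otherwise. The claim about products follows by using $\chi(x)\chi'(x')$. The bar construction then applies to every $U$.
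\end{proof}

\section{Derived $C^r$-manifolds}\label{dman}

A {\em local model} is an object $\mcX\in\Aff^r$ equivalent to some $U_{f=0}$. Its underlying space is the set of morphisms $\RR^0\to\mcX$, with the weakest topology that makes the elements of $\pi_0\mcO(\mcX)$ continuous. For $U_{f=0}$ this is $f^{-1}(0)$.

\begin{lemma}\label{models}
\begin{enumerate}
\item For $V\subset U$ open, $V_{f=0}\to U_{f=0}$ is a monomorphism. A morphism from a local model factors through it exactly when its underlying map does. We call it an {\em open subobject}.
\item Representable presheaves on local models are sheaves for open covers.
\item Local models are closed under fiber products over open subsets of Euclidean spaces.
\item Every local model is equivalent to one of the form $\RR^n_{f=0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a local model, a function that vanishes nowhere on the underlying space is invertible, by Lemma \ref{locality}(1). Now apply Lemma \ref{open}.

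(2) The presheaf $\Map(-,\RR)=\mcO$ is a sheaf by Lemma \ref{locality}(2). The general case follows from (4) by taking fibers.

(3) By Lemma \ref{open} we may take the base to be $\RR^p$. Since $C^r(U)\to\pi_0B(f)$ is surjective, morphisms from $U_{f=0}$ and $U'_{f'=0}$ to $\RR^p$ come from $C^r$ maps $\sigma$ on $U$ and $\sigma'$ on $U'$. The fiber product is the zero set of $(f,f',\sigma-\sigma')$ on $U\times U'$.

(4) Identify $U$ with the closed submanifold $\{t\chi=1\}$ of a Euclidean space. Extend $f$, and adjoin the equation $t\chi-1$.
\end{proof}

\begin{definition}\label{def:dman}
A map of sheaves on local models is {\em open} if its pullback to each local model is an open subobject. A {\em derived $C^r$-manifold} is a sheaf with an open cover by local models, such that the space glued from their underlying spaces is Hausdorff and second countable. These span a full subcategory $\dMan^r$ of sheaves. The {\em structure sheaf} of an object is $\Map(-,\RR)$, restricted to its open subobjects.
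\end{definition}

For $r=\infty$, the local models and their mapping spaces agree with Spivak's \cite{BN,CS}, so we recover his derived manifolds with second countable underlying space. For $r'>r$, extension of scalars gives a functor $\Aff^{r'}\to\Aff^r$ that preserves limits and $\RR$. It therefore preserves local models and open subobjects, and it induces a functor $\dMan^{r'}\to\dMan^r$ by gluing.

\begin{lemma}\label{gluing}
Let $\mcX,\mcY\in\dMan^r$. The space of morphisms $\mcX\to\mcY$ over a given continuous map $\phi$ is a limit of the corresponding spaces for open local models in $\mcX$ and $\mcY$. Moreover, $\Map(\mcX,\RR^p_{g=0})$ is the fiber of $g\colon\mcO(\mcX)^p\to\mcO(\mcX)^q$, where $g\colon\RR^p\to\RR^q$.
\end{lemma}

\begin{proof}
The open local models in $\mcX$ that $\phi$ carries into an open local model of $\mcY$ generate a covering sieve. The second statement is the universal property of a fiber product.
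\end{proof}

\begin{lemma}\label{over}
Let $F\colon O\to\RR^k$ and $h\colon O\to\RR^q$ be $C^r$ maps on an open subset of $\RR^N$. Up to homotopy, every morphism $O_{F=0}\to O_{h=0}$ over $O$ is induced by a $C^r$ map $H\colon O\times\RR^k\to\RR^q$ with
$$H(x,0)=0,\qquad H(x,F(x))=h(x).$$
\end{lemma}

\begin{proof}
Write $O_{F=0}$ as the fiber product of the graph of $F$ and the zero section in $O\times\RR^k$, and likewise for $h$. Given $H$, the map $(x,y)\mapsto(x,H(x,y))$ induces a morphism of these fiber products.

A morphism $O_{F=0}\to O_{h=0}$ over $O$ is the same as a path from $0$ to $h$ in the Kan complex $B(F)^q$. Every such path is homotopic to a $1$-simplex, and these $1$-simplices are exactly the maps $H$. The morphism induced by $H$ corresponds to the $1$-simplex $H$, since the tautological path from $0$ to $F$ is the $1$-simplex $y$.
\end{proof}

\section{Structure sheaves}\label{sheaves}

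In this section $r$ is finite unless we say otherwise.

\subsection{Vanishing}

\begin{proof}[Proof of Theorem \ref{main3}]
The ring $A_m$ is free on the finite set of elements $\theta^*\xi$, where $\xi$ is a cell of dimension $p\leq a$ and $\theta\colon[m]\to[p]$ is a surjection. So $A=C^r(X^\bullet)$, where $X^m$ is the Euclidean space with these coordinates.

Let $N_jA$ be the common kernel of $d_1,\dots,d_j$. Normalization is exact and $J$ is acyclic. It therefore suffices to show that every $g\in N_jA$ is negligible when $j>ar$.

We claim that a monomial of degree at most $r$ in the coordinates of $X^j$ is degenerate. The coordinate $\theta^*\xi$ lies in the image of $s_i$ whenever $\theta(i)=\theta(i+1)$. This fails for at most $a$ of the $j$ indices $i$. Since $ar<j$, some $i$ works for all the factors of the monomial, and $s_i$ is a ring homomorphism. This proves the claim.

Recall that $A_j$ is the direct sum of $N_jA$ and the span of the degenerate elements. The projection onto $N_jA$ is
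$$\Pi=(1-s_0d_1)(1-s_1d_2)\cdots(1-s_{j-1}d_j).$$
Fix $x\in X^0$, and let $P$ be the Taylor polynomial of order $r$ of $g$ at $v_0(x)$. By the claim, $g=\Pi(g-P)$. For $i\geq1$, the operator $s_{i-1}d_i$ is composition with a $C^r$ map that fixes $v_0(x)$. Since $g-P$ has zero $r$-jet at $v_0(x)$, so does $g$.

Thus $g$ has zero $r$-jet at every point of $v_0(X^0)$. Taylor's theorem at $v_0cq$ bounds $|D^lg(q)|$ by a constant times $|q-v_0cq|^{r-l}\sup|D^rg|$, where the supremum is over the segment from $v_0cq$ to $q$. This supremum tends to zero as $q$ approaches a point of $Z$. Hence $g$ is negligible.

For sharpness, attach $r$ cells of dimension $a$ along the zero map. Then $X^\bullet$ is dual to a simplicial vector space $V_\bullet$ with $V_0=0$, whose only homotopy group is $\RR^r$ in degree $a$. A function is negligible exactly when its $r$-jet at the origin is zero. Hence $A/J=\bigoplus_{l\leq r}\Sym^lV_\bullet$. By the Eilenberg--Zilber theorem, $\pi_{ar}\Sym^rV_\bullet$ is $\Sym^r\RR^r$ for even $a$ and $\Lambda^r\RR^r$ for odd $a$. Both are nonzero.
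\end{proof}

\begin{corollary}\label{compact}
Every compact object of $\sC^r$ has only finitely many nonzero homotopy groups.
\end{corollary}

\begin{proof}
Any object is equivalent to a cell complex, which is the filtered colimit of its finite subcomplexes. So a compact object is a retract of a finite cell complex.
\end{proof}

This fails for $r=\infty$. For a single $2$-cell, every $\Sym^lV_\bullet$ is a simplicial retract of $C^\infty(X^\bullet)$.

\subsection{The Koszul complex}

Fix a $C^r$ map $f\colon U\to\RR^k$ and write $X^\bullet=X^\bullet(f)$. For $0\leq l\leq r$, regard $X^\bullet$ as a cosimplicial domain of class $C^l$, and let $J^l_m\subset C^l(X^m)$ be its negligible functions. Then $Q^l=C^l(U)/J^l_0$ is the space in Theorem \ref{main1}. By Tietze's theorem, $Q^0=C^0(Z)$.

For $g\in C^l(X^m)$ and a multi-index $\beta$ in the $y$ variables with $|\beta|\leq l$, put
$$g_\beta(x)=\frac1{\beta!}\,\partial_y^\beta g(x,0)\in C^{l-|\beta|}(U),\qquad\Theta(g)=\sum_{|\beta|\leq l}[g_\beta]\,y^\beta.$$

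\begin{lemma}\label{taylor}
The map $\Theta$ induces an isomorphism
$$C^l(X^m)/J^l_m\;\cong\;\bigoplus_{|\beta|\leq l}Q^{l-|\beta|}\,y^\beta.$$
\end{lemma}

\begin{proof}
If $g$ is negligible, setting $y=0$ in the defining estimates shows that each $g_\beta$ lies in $J^{l-|\beta|}_0$.

Conversely, suppose each $g_\beta$ lies in $J_0^{l-|\beta|}$. Then $D^lg$ vanishes on $Z$. Let $|\alpha|+|\gamma|=l-e$ with $e>0$. Taylor's theorem in $y$ gives
$$\partial_x^\alpha\partial_y^\gamma g(x,y)=\sum_{|\beta|<e}\frac{y^\beta}{\beta!}\,\partial_x^\alpha\partial_y^{\gamma+\beta}g(x,0)+O\Big(|y|^e\sup_{0\leq u\leq1}|D^lg(x,uy)|\Big).$$
At a point of $Z$, the term indexed by $\beta$ is $o(|y|^{|\beta|}|f|^{e-|\beta|})$ and the remainder is $o(|y|^e)$. All of these are $o(\tau^e)$, so $g$ is negligible.

For surjectivity, let $b\in C^{l-|\beta|}(U)$. On the closed subset $U\times\{0\}$ of $X^m$, prescribe $\partial_x^\alpha\partial_y^\gamma g$ for $|\alpha|+|\gamma|\leq l$ to be $\beta!\,\partial^\alpha b$ if $\gamma=\beta$ and zero otherwise. Any two points of this subset have the same $y$ coordinate. So Whitney's compatibility conditions reduce to Taylor's theorem for $b$. Whitney's extension theorem \cite{Whi} now gives $g\in C^l(X^m)$ with $\Theta(g)=[b]y^\beta$.
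\end{proof}

Let $\beta\in\mathbb N^k$ and $b\in Q^{l-|\beta|}$. Choose $g\in C^l(X^1)$ with $\Theta(g)=by^\beta$, and define
$$t^\beta b=[g(x,f(x))]\in Q^l.$$
This does not depend on $g$, because $J^l_\bullet$ is simplicial. If $b$ has a representative of class $C^l$, we may take $g=by^\beta$ and find $t^\beta b=[f^\beta b]$. So $t_i$ extends multiplication by $f_i$, and it gains a derivative.

\begin{theorem}\label{koszul}
The operators $t^\beta$ make $Q=\bigoplus_{l=0}^rQ^l$ a graded module over $R=\RR[t_1,\dots,t_k]$, where products of weight above $r$ are zero. The simplicial vector space $B(f)/J$ is the weight $r$ part of the bar construction of $Q$ and $\RR$ over $R$. Consequently, $B(f)$ is quasi-isomorphic to the Koszul complex with terms $\Lambda^j\RR^k\otimes Q^{r-j}$ and differential given by contraction with $(t_1,\dots,t_k)$.
\end{theorem}

\begin{proof}
We compute the face maps under $\Theta$. The faces $d_i$ with $i\geq1$ are linear substitutions in $y$ with constant coefficients, so they commute with $\Theta$. They set $y_i=y_{i+1}$ for $i<m$, and $y_m=0$ for $i=m$.

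For $d_0$, write $y'=(y_2,\dots,y_m)$, and let $G\in C^l(X^m)$ have $\Theta(G)=b\,y_1^\beta y'^\gamma$. For a multi-index $\delta$, put
$$G_\delta(x,y_1)=\frac1{\delta!}\,\partial_{y'}^\delta G(x,y_1,0)\in C^{l-|\delta|}(X^1).$$
Then $\Theta(G_\delta)$ is $by_1^\beta$ for $\delta=\gamma$, and zero otherwise. The coefficient of $y'^\delta$ in $\Theta(d_0G)$ is the class of $G_\delta(x,f(x))$. Hence $\Theta(d_0G)=(t^\beta b)\,y'^\gamma$.

For $m=2$, the identity $d_0d_0=d_0d_1$ now reads $t^\gamma t^\beta b=t^{\beta+\gamma}b$. So $Q$ is an $R$-module. Taking $l=r$, the faces just computed are those of the bar construction $Q\otimes R^{\otimes m}$ in weight $r$, and the degeneracies also agree. This complex and the Koszul complex both compute the weight $r$ part of $\Tor^R_*(Q,\RR)$. Finally, $B(f)\to B(f)/J$ is an equivalence by Theorem \ref{acyclic}(2).
\end{proof}

\begin{example}\label{loop}
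If $f=0$, then $Q^l=C^l(U)$ and $t_i=0$. So $\pi_jB(f)=\Lambda^j\RR^k\otimes C^{r-j}(U)$ for $j\leq r$. In particular, let $r\geq1$ and $\mcL=\RR^0\times_\RR\RR^0$. Then $\pi_0\mcO(\mcL)=\pi_1\mcO(\mcL)=\RR$, and the class of a loop $g(y)$ is $g'(0)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) is Theorem \ref{koszul}. It shows that the functions on a local model have no homotopy above degree $r$. This property passes to limits, so all mapping spaces have it by Lemma \ref{gluing}. Example \ref{loop} with $k=r$ gives a mapping space with $\pi_r\neq0$. This proves (2).

For (3), Lemma \ref{gluing} reduces us to showing, for smooth $f$, that $C^\infty(X^\bullet(f))$ is the homotopy limit of the tower $C^r(X^\bullet(f))$. In each simplicial degree this is a tower of Fr\'echet spaces whose maps are continuous with dense image. Its ordinary limit is $C^\infty(X^m(f))$. The Mittag-Leffler theorem says that $\lim^1$ vanishes for any such tower \cite[Section 3.2]{Wen}. So the ordinary limit is the homotopy limit.
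\end{proof}

\subsection{The first two stages}

\begin{theorem}\label{C0}
Taking underlying spaces identifies the opposite of the category of compact objects of $\sC^0$ with the ordinary category of closed subsets of Euclidean spaces and continuous maps. The functor $\U$ on $\dMan^0$ is fully faithful.
\end{theorem}

\begin{proof}
For $r=0$, negligible means vanishing on $Z$. By Theorem \ref{acyclic}(2) and Tietze's theorem, a finite cell complex $C^0(X^\bullet)$ is equivalent to the discrete ring $C^0(Z)$. Every closed set arises in this way, since it is the zero set of a distance function.

The ring $C^0(Z)$ is generated by the coordinates, so a homomorphism $C^0(Z)\to C^0(Z')$ is determined by a continuous map $Z'\to X^0$. This map lands in $Z$, because the distance to $Z$ is zero in $C^0(Z)$. Conversely, every continuous map $Z'\to Z$ gives a homomorphism. Retracts add no new objects, since the image of a retraction is closed. The last statement follows from Lemma \ref{gluing}.
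\end{proof}

\begin{theorem}\label{C1}
Let $f\colon\RR^n\to\RR^k$ and $g\colon\RR^p\to\RR^q$ be $C^1$ maps, and let $Z=f^{-1}(0)$. In $\dMan^1$, the space $\Map(\RR^n_{f=0},\RR^p_{g=0})$ is equivalent to the following groupoid.
\begin{itemize}
\item An object is a $C^1$ map $\phi\colon\RR^n\to\RR^p$ together with a continuous $q\times k$ matrix $\Phi$ on $\RR^n$ such that $g\circ\phi=\Phi f$.
\item An arrow $(\phi,\Phi)\to(\phi',\Phi')$ is the restriction to $Z$ of a continuous $p\times k$ matrix $\Lambda$ such that
$$\phi'-\phi=\Lambda f\ \text{ on }\RR^n,\qquad\Phi'-\Phi=Dg(\phi)\Lambda\ \text{ on }Z.$$
Arrows compose by addition.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mcG(\RR^p)$ be the groupoid whose objects are the $C^1$ maps $\phi\colon\RR^n\to\RR^p$. Its arrows $\phi\to\phi'$ are the restrictions $\Lambda|_Z$ of continuous matrices with $\phi'-\phi=\Lambda f$. A $C^1$ map $g$ acts by $\phi\mapsto g\circ\phi$ and $\Lambda\mapsto Dg(\phi)\Lambda$. This is well defined because
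$$g\circ\phi'-g\circ\phi=\Big(\int_0^1Dg\big(\phi+u(\phi'-\phi)\big)\,du\Big)\Lambda f.$$
So the nerve of $\mcG(\RR)$ is a simplicial $C^1$-ring.

Send a $1$-simplex $H\in B(f)_1$ to the arrow $\partial_yH(x,0)|_Z$ from $H(x,0)$ to $H(x,f(x))$. The required extension is $\Lambda=\int_0^1\partial_yH(x,uf(x))\,du$. By the chain rule, this defines a homomorphism from $B(f)$ to the nerve of $\mcG(\RR)$. We claim that it is an equivalence.

A $C^1$ function $b$ lies in $J^1_0$ exactly when $b=\Lambda f$ for a continuous $\Lambda$ that vanishes on $Z$. Indeed, given $b\in J_0^1$, take $\Lambda=bf^{\mathsf T}/|f|^2$ off $Z$. Conversely, such a $\Lambda$ gives $b=o(|f|)$ and $Db=\Lambda\,Df=0$ on $Z$.

Now consider the differential $t\colon C^0(Z)^k\to Q^1$ of Theorem \ref{koszul}. It sends $\lambda$ to the class of $H(x,f(x))$, for any $H$ with $H(x,0)=0$ and $\partial_yH(x,0)|_Z=\lambda$. Together with the description of $J_0^1$, this shows that $[b]=t(\lambda)$ exactly when $b=\Lambda f$ for some continuous extension $\Lambda$ of $\lambda$. Hence $\pi_0\mcG(\RR)=\coker t$ and $\pi_1\mcG(\RR)=\ker t$. These are the homotopy groups of $B(f)$, and our homomorphism induces these identifications. This proves the claim.

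The mapping space is therefore the homotopy fiber of $g\colon\mcG(\RR^p)\to\mcG(\RR^q)$ over $0$. That fiber is equivalent to the groupoid in the statement.
\end{proof}

\subsection{Discontinuous derivatives}

\begin{proposition}\label{differentiable}
Let $\TT$ be the category of everywhere differentiable maps between Euclidean spaces, and let $\TT\to\mcC$ preserve products. If $\RR_{x^2=0}$ and $\RR_{x^3=0}$ exist in $\mcC$, then they are equivalent. So no invariant of objects of $\mcC$ recovers the mod $2$ intersection number.
\end{proposition}

\begin{proof}
For $\mcY\in\mcC$, the functor $\Map(\mcY,-)$ on $\TT$ is a simplicial $\TT$-algebra $A$. Form the bar construction $B(f)$ with everywhere differentiable functions. Then $\Map(\mcY,\RR_{f=0})\simeq\Map(B(f),A)$, naturally in $\mcY$.

For $f=x^2$ or $x^3$ we have $Z=\{0\}$. By Theorem \ref{acyclic}(3), $B(f)$ is equivalent to the simplicial $\TT$-algebra of $1$-jets at the origin of functions on $X^\bullet(f)$. This algebra depends only on the $1$-jet of $f$ at $0$, which is zero in both cases. The Yoneda lemma finishes the proof.
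\end{proof}

\section{Proofs of technical results}\label{proofs}

We now prove Theorem \ref{acyclic}, using only Definition \ref{def:domain}.

Fix $m\geq1$. The maps
$$e_0=d^0s^0,\qquad e_i=d^is^{i-1}\quad(1\leq i\leq m)$$
are retractions of $X^m$ onto the faces $d^i(X^{m-1})$. As an operator on $[m]$, the map $e_0$ sends $0$ to $1$, and $e_i$ sends $i$ to $i-1$ for $i\geq1$. Each fixes all the other elements. Hence
$$e_1e_2\cdots e_m=v_0c,\qquad e_0v_0=v_1.$$
Put
$$\rho(q)=\Big(\sum_{i=0}^m|q-e_iq|^2\Big)^{1/2}.$$

\begin{lemma}\label{metric}
The zero set of $\rho$ is $Z$. If $r\geq1$, then near each point of $Z$ there is a constant $C$ such that $\tau\leq C\rho$. There is also, for each structure map $\theta$ of $X^\bullet$, a constant $C$ such that $\tau\circ\theta\leq C\tau$ near that point.
\end{lemma}

\begin{proof}
Write $x=cq$. If $\rho(q)=0$, then $q=v_0x=v_1x$. The operator $[m]\to[1]$ sending only $0$ to $0$ carries $v_0x$ and $v_1x$ to $d^1x$ and $d^0x$. So $q\in Z$. The converse is clear.

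For $r\geq1$, all structure maps are Lipschitz near a given point of $Z$. Telescoping gives
$$|q-v_0x|\leq\sum_{i=1}^m|e_1\cdots e_{i-1}q-e_1\cdots e_iq|\leq C\rho(q).$$
It follows that
$$|v_1x-v_0x|\leq|e_0v_0x-e_0q|+|e_0q-q|+|q-v_0x|\leq C\rho(q).$$
Applying the operator $[m]\to[1]$ above gives $|d^0x-d^1x|\leq C\rho(q)$. Hence $\tau\leq C\rho$.

For the last claim, $c\theta=c$, so the second term of $\tau$ is unchanged by $\theta$. For the first term,
$$|\theta q-v_0x|\leq|\theta q-\theta v_0x|+|v_{\theta(0)}x-v_0x|.$$
The points $v_{\theta(0)}x$ and $v_0x$ are the images of $d^0x$ and $d^1x$ under a single structure map. So both terms on the right are at most $C\tau(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
All three spaces are preserved by the structure maps. This is clear for (1) and (3), and for (2) when $r=0$. For (2) with $r\geq1$, it follows from the chain rule and the bound $\tau\circ\theta\leq C\tau$.

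Let $g$ be a function on $X^{m-1}$ in one of these spaces, with all faces zero. For $m=1$ there is no condition on faces. We must find $h$ on $X^m$, in the same space, with $h\circ d^0=g$ and $h\circ d^n=0$ for $n\geq1$.

We first solve the problem with one face omitted. For $0\leq i\leq m$, put
$$h_i=\sum_{0\leq l<i}(-1)^l\,g\circ s^l.$$
The function $g\circ s^l\circ d^n$ equals $g$ for $n=l$ or $l+1$, and is zero otherwise. Hence for $n\neq i$, the face $h_i\circ d^n$ equals $g$ if $n=0$, and is zero if $n\geq1$. Each $h_i$ lies in the same space as $g$.

Next we patch these solutions. On $X^m\setminus Z$, the functions
$$\psi_i(q)=|q-e_iq|^2/\rho(q)^2$$
form a partition of unity, and $\psi_i$ vanishes on the $i$th face. Define
$$h=\sum_{i=0}^m\psi_ih_i\ \text{ off }Z,\qquad h=0\ \text{ on }Z.$$
On the $n$th face only the terms with $i\neq n$ contribute, and their weights sum to $1$. So $h$ has the required faces off $Z$. It has them on $Z$ too, since $g$ vanishes there.

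It remains to check the regularity of $h$ along $Z$. In case (1), $h$ vanishes near $Z$. In case (3), the bound $|h|\leq\sum|h_i|$ shows that $h$ is differentiable at each point of $Z$, with derivative zero. The same bound settles case (2) for $r=0$.

Consider case (2) for $r\geq1$, and work near a point of $Z$. The function $\psi_i$ is the composite of the $C^r$ map $q\mapsto(q-e_0q,\dots,q-e_mq)$ with a function that is smooth away from the origin and homogeneous of degree zero. By the chain rule and Lemma \ref{metric},
$$|D^p\psi_i|\leq C\rho^{-p}\leq C'\tau^{-p}\qquad(0\leq p\leq r).$$
Since the $h_i$ are negligible, the Leibniz rule gives $|D^lh|=o(\tau^{r-l})$ off $Z$, for $0\leq l\leq r$.

Extend each $D^lh$ by zero over $Z$. These extensions are continuous. The function $\tau$ is locally Lipschitz and vanishes on $Z$, so for $l<r$ we have $|D^lh(q)|=o(|q-z|)$ at each $z\in Z$. Thus the extension of $D^lh$ is differentiable at $z$ with derivative zero. It follows that $h$ is $C^r$ and negligible.
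\end{proof}

\section{Derived $C^r$-manifolds satisfy the axioms}\label{verify}

Let $1\leq r<\infty$. The following theorem, together with Theorem \ref{cobordism}, proves Theorem \ref{main2}(1).

\begin{theorem}\label{good}
The category $\dMan^r$ is good for intersection theory in class $C^r$.
\end{theorem}

\begin{proof}
Gluing charts gives a functor $\bi$ from $C^r$-manifolds. It is fully faithful by Lemmas \ref{open} and \ref{gluing}. Axiom \ref{ax:open} holds by construction. Axiom \ref{ax:fib} is local, so it follows from Lemma \ref{models}(3), whose proof also identifies the underlying space of a fiber product. For transverse maps of manifolds, the map $\sigma-\sigma'$ in that proof is a submersion along its zero set. So Lemma \ref{locality}(3) completes Axiom \ref{ax:geo}. The remaining two axioms are Lemma \ref{visible} and Proposition \ref{chart} below.
\end{proof}

We cannot use the cotangent complex of the underlying rings. Instead we probe with the object $\mcL=\RR^0\times_\RR\RR^0$ of Example \ref{loop}.

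\begin{lemma}\label{visible}
Let $z$ be a zero of a $C^r$ map $F\colon O\to\RR^k$, where $O\subset\RR^N$ is open.
\begin{enumerate}
\item The homotopy classes of morphisms $\mcL\to O_{F=0}$ with underlying point $z$ are in bijection with $\coker DF(z)$. In particular, Axiom \ref{ax:trans} holds.
\item The homotopy classes of lifts to $O_{F=0}$ of the constant morphism $z\colon\mcL\to O$ are in bijection with $\RR^k$. On these, the morphism induced by a map $H$ as in Lemma \ref{over} acts by $\partial_yH(z,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These morphisms form the fiber of a map between connected spaces, from the component of $z$ in $\mcO(\mcL)^N$ to the component of $0$ in $\mcO(\mcL)^k$. By Example \ref{loop} and the chain rule, this map is $DF(z)$ on fundamental groups. So the components of the fiber are given by the cokernel. For a manifold there is a single component, which gives Axiom \ref{ax:trans}.

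(2) A lift is a loop in $\mcO(\mcL)^k$. The class $\xi\in\RR^k$ is represented by the $1$-simplex $y\mapsto y\xi$. Its image is $y\mapsto H(z,y\xi)$, whose derivative at $0$ is $\partial_yH(z,0)\xi$.
\end{proof}

\begin{proposition}\label{chart}
Axiom \ref{ax:chart} holds in $\dMan^r$.
\end{proposition}

\begin{proof}
Let $\sigma\colon\mcX\to T$ and $K$ be given. Embed $T$ in $\RR^p$ as a retract of an open set $T'$.

{\em Step 1: imbedding.} Choose finitely many open local models $(U_\alpha)_{f_\alpha=0}$ in $\mcX$, with $U_\alpha\subset\RR^{n_\alpha}$. Choose also nonnegative functions $\beta_\alpha\in C_c^\infty(U_\alpha)$, so that the sets $V_\alpha=\{\beta_\alpha>0\}$ cover $K$. Each morphism $(u_\alpha,w_\alpha)=(\beta_\alpha x,\beta_\alpha)$ is zero outside a compact set, so it extends by zero to $\mcX$. Together with $\sigma$, these define a morphism $\iota\colon\mcX\to\RR^N$.

Let $O_\alpha\subset\RR^N$ be the open set where $w_\alpha>0$ and $u_\alpha/w_\alpha\in V_\alpha$. It is diffeomorphic to $V_\alpha\times\RR^{N-n_\alpha}$, with coordinates $(x,x')$ where $x=u_\alpha/w_\alpha$. Its preimage under $\iota$ is $(V_\alpha)_{f_\alpha=0}$. On that preimage, $\iota$ is homotopic to the restriction of a graph $x\mapsto(x,\phi(x))$, with $\phi$ of class $C^r$. The graph is the transverse zero set of $x'-\phi(x)$. Hence, over $O_\alpha$,
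$$\iota^{-1}(O_\alpha)\simeq(O_\alpha)_{F_\alpha=0},\qquad F_\alpha=(f_\alpha(x),\,x'-\phi(x)).$$
Put $O=\bigcup O_\alpha$ and replace $\mcX$ by $\iota^{-1}(O)$. Its underlying space $X$ is now a closed subset of $O$.

{\em Step 2: too many equations.} Choose a smooth partition of unity $\gamma_\alpha$ on $O$ subordinate to the $O_\alpha$. Let $h\colon O\to\RR^q$ have components $\gamma_\alpha F_\alpha$, extended by zero.

Each component has a null-homotopy on $\mcX$. Over $O_\alpha$ it is given by the map $H(\,\cdot\,,y)=\gamma_\alpha y$, as in Lemma \ref{over}. Away from the support of $\gamma_\alpha$ it is the constant path. The two agree on the overlap, so they glue. We obtain a morphism $\eta\colon\mcX\to O_{h=0}$ over $O$.

For $z\in X$, the morphism $\eta$ acts on homotopy classes of lifts of $z\colon\mcL\to O$, with values in $\RR^q$. Let $\nu_z$ be the image. This action is injective: if $\gamma_\alpha(z)\neq0$, then in the chart $O_\alpha$ its $\alpha$-component is multiplication by $\gamma_\alpha(z)$, by Lemma \ref{visible}(2).

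Over each $O_\alpha$, the morphism $\eta$ is induced by some map $H_\alpha$. For every $z\in X\cap O_\alpha$, the matrix $\partial_yH_\alpha(z,0)$ is therefore injective with image $\nu_z$. So the spaces $\nu_z$ form a continuous subbundle of $X\times\RR^q$.

{\em Step 3: the right equations.} Extend $\nu$ continuously to a neighborhood of $X$ and approximate it by a smooth subbundle. After shrinking $O$, this gives a smooth subbundle $E\subset O\times\RR^q$ whose orthogonal projection $P$ maps $\nu_z$ isomorphically onto $E_z$ for every $z\in X$. Put $s=Ph$. Composing $\eta$ with $P$ gives a morphism $\mcX\to O_{s=0}$ over $O$.

Over $O_\alpha$, this morphism is induced by the fiber-preserving $C^r$ map $S=PH_\alpha$ from the trivial bundle to $E$. This map takes the zero section to the zero section, and the graph of $F_\alpha$ to the graph of $s$. Its fiber derivative at $(z,0)$ is invertible. By the inverse function theorem, $S$ is an open embedding near $(z,0)$. Open embeddings are monomorphisms, so they do not change fiber products. Hence $\mcX\to O_{s=0}$ is an equivalence near each point of $X$.

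This morphism is also injective on points, so it is an open subobject. Remove from $O$ the closed set of the other zeros of $s$. The morphism is then an equivalence. Finally, shrink $O$ so that its last $p$ coordinates lie in $T'$, and compose them with the retraction. This gives a map $O\to T$ that extends $\sigma$.
\end{proof}

\section{Relationship to similar work}\label{similar}

\subsection{Derived smooth manifolds}

The cup product formula, the axiomatic method, and the idea of obtaining a global chart from an imbedding are due to Spivak \cite{Spi}. Borisov and Noel \cite{BN} showed that one can work with simplicial $C^\infty$-rings, and the bar model for a zero set appears in \cite{Bor}. Carchedi and Steffens \cite{CS} characterized the smooth theory by a universal property, and Steffens \cite{Ste} developed its foundations further. Pardon \cite{Par2} describes it directly by cosimplicial presentations, a viewpoint that we have followed. These works concern class $C^\infty$, where there is no bound on the homotopy of mapping spaces.

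\subsection{Derived $C^k$-manifolds}

The closest earlier work is Macpherson's \cite{Mac}. He defines derived $C^k$-manifolds by a universal property, and checks the first six of Spivak's seven axioms for the quasi-smooth ones \cite[Theorem 2.9]{Mac}. The formal material in Sections \ref{rings} and \ref{dman} overlaps with his, and we claim no novelty for the existence of the category. Proposition \ref{chart} supplies the seventh axiom, on normal bundles, in the form needed for cobordism.

Macpherson also noticed that derived intersections degenerate in class $C^0$ \cite[Example 2.6]{Mac}. He conjectured that the closure of topological manifolds under finite limits in topological spaces is already the derived category. Theorem \ref{C0} proves this for the model by simplicial $C^0$-rings. To our knowledge, the bound $ar$, the Koszul complex and the convergence of the tower have not appeared before.

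\subsection{Kuranishi spaces and d-manifolds}

Joyce's d-manifolds and Kuranishi spaces \cite{Joy} are smooth and form $2$-categories. In them, maps between charts are compared modulo errors of order $O(s)$ or $O(s^2)$ in the defining section $s$. These theories discard information: the truncation from derived smooth manifolds to d-manifolds is not faithful, even on homotopy categories \cite{Bor}. The groupoids of Theorem \ref{C1} have the same shape as Joyce's, with continuous matrices in place of smooth ones. In class $C^1$, however, nothing has been discarded. These groupoids are the full mapping spaces.

\subsection{Topological methods}

Taylor \cite{Tay} showed that identities satisfied by a topological algebra, such as those of a semilattice, can force its homotopy groups to vanish. Proposition \ref{nogo} applies that principle to mapping spaces. It does not conflict with the construction of virtual classes from topological charts, as in \cite{Par1}. Those constructions treat the atlas as part of the data. Theorem \ref{main2}(2) says that this data cannot be recovered from a fiber product in any category that receives all continuous maps and respects products.

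\subsection{What is not done here}

We do not treat orbifolds or corners. We do not classify all classes of maps between the Lipschitz and the $C^1$ ones, and we do not determine the essential image of the functor in Theorem \ref{main1}(3).

\end{document}
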